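\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\vv}{\mathbf v}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ex}{e}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\sc Determinants, Theta Quotients and Umbral Moonshine}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{\emph{MSC2020:} 11F37, 11F50, 17B69.}

\begin{abstract}
Duncan and O'Desky realized the meromorphic Jacobi forms of umbral moonshine at lambencies seven and thirteen as traces on twisted modules for two super vertex operator algebras. Their proof compares infinite products one conjugacy class at a time. We give a short proof that treats both lambencies together. The two algebras coincide, and once a sign is corrected at lambency thirteen, both umbral groups act through a single action of $\GL_2(\CC)$. Every trace function is then a sum of two values of one theta quotient, and the formulas that define the umbral forms are these sums written over a common denominator. The partial results at lambencies four and five follow in the same way.
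\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

%------------------------------------------------------------------
\section{Introduction}\label{sec:intro}
%------------------------------------------------------------------

Umbral moonshine grew out of the discovery by Eguchi--Ooguri--Tachikawa \cite{EOT} of a connection between the Mathieu group $M_{24}$ and the elliptic genus of a K3 surface. As formulated by Cheng--Duncan--Harvey \cite{UM,MUM,CDH}, it has one case for each of the $23$ Niemeier root systems. Each case is labelled by a \emph{lambency} $\ell$, and consists of a finite group $G^{(\ell)}$ together with a vector-valued mock modular form $H^{(\ell)}_g$ for every $g\in G^{(\ell)}$. Gannon \cite{Gannon} proved for $M_{24}$, and Duncan--Griffin--Ono \cite{DGO} proved in the other cases, that these forms are the graded characters of $G^{(\ell)}$-modules. Those proofs establish existence only. The first explicit construction, for the root system $E_8^{\oplus3}$, is due to Duncan--Harvey \cite{DH}.

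Adding a suitable polar part to $H^{(\ell)}_g$ produces a meromorphic Jacobi form $\psi^{(\ell)}_g$ (cf.\ \S\ref{sec:jf}). Duncan--O'Desky \cite{DO} posed the \emph{meromorphic module problem} of realizing these functions as traces. Their main theorems solve it with free fields for $A_6^{\oplus4}$ and $A_{12}^{\oplus2}$, which correspond to $\ell=7$ and $\ell=13$. They also obtained solutions for maximal subgroups at $\ell=4$ and $\ell=5$. Cheng--Duncan \cite{CD} later adapted the method to four root systems of type D, and a different construction, based on the K3 elliptic genus, appears in \cite{ACH}.

As far as we know, the only proof of the main theorems of \cite{DO} is the original one. It takes the two lambencies separately, writes the traces as infinite products, and matches eleven conjugacy classes against eight formulas from \cite{DGO}. Two of these comparisons are written out, and the rest are left to the reader. Our purpose here is to give a simpler argument, short enough to be presented in full.

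The simplification comes from the observation that the fermions on which $G^{(\ell)}$ acts are the determinant of the bosons. So there is only one module to consider, it is attached to a $2$-dimensional vector space $V$, and both umbral groups act as subgroups of $\GL(V)$. The eight formulas then become one. Set $k=1$ for $\ell=7$ and $k=3$ for $\ell=13$. If $g$ has eigenvalues $e^{2\pi ia}$ and $e^{2\pi ib}$ on $V$ then
\begin{gather}\label{eqn:intro}
\psi^{(\ell)}_g(\tau,z)=i\eta(\tau)^3\sum_{\pm}
\frac{\theta_1(\tau,(k+3)z\pm(a+b))}{\theta_1(\tau,z\pm a)\,\theta_1(\tau,kz\pm b)}.
\end{gather}
One computation shows that the right-hand side is the trace function, for all $g$ and both $\ell$. The left-hand side is defined in \cite{DGO} by a list, which we must therefore consult. But a symmetry leaves only three entries to consider besides the identity, and each is a direct substitution into the multiplication formula for $\theta_1$.

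The modules and trace functions we use are those of \cite{DO}, as is the plan of comparing them with the formulas of \cite{DGO}. The multiplication formula is classical. Writing free field traces as theta quotients, with a determinant condition to cancel the phases, is a familiar device from the theory of elliptic genera (cf.\ e.g.\ \cite{Witten}). What we contribute is the uniform description of the actions, and the resulting formula (\ref{eqn:intro}).

Two misprints in the arXiv version of \cite{DO} need attention. One affects the statement at $\ell=13$. A generator of $G^{(13)}$ is there made to act on $V$ with eigenvalues $i$ and $-i$, and with that choice the theorem is false. The eigenvalues should be $i$ and $i$, and this is the statement we prove (see Remark \ref{rem:13}). The other is in the formula recorded for $\psi^{(7)}_{6A}$, and does not affect the statement (see \S\ref{sec:ujf}).

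We proceed as follows. In \S\ref{sec:va} we compute the traces attached to a single pair of free fields. In \S\ref{sec:jf} we describe the $\psi^{(\ell)}_g$ and prove the multiplication formula. The main result is Theorem \ref{thm:main}, in \S\ref{sec:moon:713}. The partial results at $\ell=4$ and $\ell=5$ are recovered in \S\ref{sec:moon:45}. The defining formulas for the $\psi^{(\ell)}_g$ are collected in \S\ref{sec:ujf}.

%------------------------------------------------------------------
\section{Super Vertex Algebras}\label{sec:va}
%------------------------------------------------------------------

This section fixes notation for the standard free field constructions (cf.\ \cite{FF,Kac}), with the same conventions as \cite{DO}. Write $\ex(x):=e^{2\pi ix}$, $q:=\ex(\tau)$ and $y:=\ex(z)$, and set
\begin{gather}\label{eqn:vartheta}
\vartheta(z):=\frac{\theta_1(\tau,z)}{\eta(\tau)}
=-iq^{\frac1{12}}y^{\frac12}\prod_{n>0}(1-y^{-1}q^{n-1})(1-yq^n).
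\end{gather}
(See \S\ref{sec:ujf} for $\eta$, $\theta_1$ and $\theta_2$.)

\subsection{Clifford Modules}

Given a finite-dimensional complex vector space $U$, let $A(U)$ be the Clifford module super vertex operator algebra of the polarized space $U\oplus U^*$, with generating fields of weight $\frac12$. Its canonically twisted module $A(U)_\tw$ is freely generated from a ground state $\vv_\tw$ by the anticommuting modes
\begin{gather}\label{eqn:modes}
u(-n),\quad u^*(1-n)\qquad (u\in U,\ u^*\in U^*,\ n>0).
\end{gather}
The group $\GL(U)$ acts through its action on the modes, fixing $\vv_\tw$, and $(-1)^F$ denotes the action of $-I$.

For dual bases $\{u_s\}$ and $\{u_s^*\}$, and $\vv$ the vacuum, let $J_U(0)$ be the zero mode of the current $\sum_su_s(-\frac12)u_s^*(-\frac12)\vv$. The modes (\ref{eqn:modes}) shift the eigenvalues of $(J_U(0),L(0))$ by $(1,n)$ and $(-1,n-1)$, respectively. The eigenvalues on $\vv_\tw$ are $(\frac12,\frac18)\dim U$.

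The construction takes direct sums to tensor products, so it is enough to compute traces when $U$ is a line. If $g$ acts on this line by $\ex(a)$, with $a$ real, and $c$ is a positive integer, then
\begin{gather}\label{eqn:cliff}
\begin{split}
\tr\big(g(-1)^Fy^{cJ_U(0)}q^{L(0)}\,\big|\,A(U)_\tw\big)
&=y^{\frac c2}q^{\frac18}\prod_{n>0}(1-\ex(-a)y^{-c}q^{n-1})(1-\ex(a)y^cq^n)\\
&=iq^{\frac1{24}}\ex(-\tfrac a2)\,\vartheta(cz+a).
\end{split}
\end{gather}
Taking $a=0$ and $c=1$, and differentiating at $y=1$, we also obtain
\begin{gather}\label{eqn:eta}
\tr\big(J_U(0)(-1)^Fq^{L(0)}\,\big|\,A(U)_\tw\big)=q^{\frac1{24}}\eta(\tau)^2.
\end{gather}

\subsection{Weyl Modules}

Let $B(U)$ be the Weyl module super vertex operator algebra of $U\oplus U^*$. Its canonically twisted module $B(U)_\tw$ has the same description, except that the modes (\ref{eqn:modes}) commute, $(-1)^F$ acts trivially, and the eigenvalues on $\vv_\tw$ are $-(\frac12,\frac18)\dim U$. Each factor of the product in (\ref{eqn:cliff}) is therefore replaced by the geometric series for its reciprocal. So for a line $U$ we have
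\begin{gather}\label{eqn:weyl}
\tr\big(gy^{cJ_U(0)}q^{L(0)}\,\big|\,B(U)_\tw\big)
=\Big(iq^{\frac1{24}}\ex(-\tfrac a2)\,\vartheta(cz+a)\Big)^{-1},
\end{gather}
with absolute convergence for $0<-c\,\Im(z)<\Im(\tau)$.

%------------------------------------------------------------------
\section{Meromorphic Jacobi Forms}\label{sec:jf}
%------------------------------------------------------------------

Let $\ell\in\{4,5,7,13\}$ and $g\in G^{(\ell)}$. The mock modular form $H^{(\ell)}_g=(H^{(\ell)}_{g,r})$ and the meromorphic Jacobi form $\psi^{(\ell)}_g$ determine each other through
\begin{gather}\label{eqn:psi}
\psi^{(\ell)}_g=-\chi^{(\ell)}_g\mu^0_{\ell,0}-\bar\chi^{(\ell)}_g\mu^1_{\ell,0}
+\sum_{r\bmod 2\ell}H^{(\ell)}_{g,r}\,\theta_{\ell,r}
\end{gather}
(cf.\ \S4 of \cite{MUM}). Here $\chi^{(\ell)}$ and $\bar\chi^{(\ell)}$ are the signed and unsigned permutation characters of $G^{(\ell)}$ on the components of the root system. The functions $\mu^0_{\ell,0}$ and $\mu^1_{\ell,0}$ are the even and odd parts of $\mu_{\ell,0}$ with respect to $y\mapsto-y$, and
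\begin{gather*}
\mu_{\ell,0}(\tau,z):=\sum_{n\in\ZZ}y^{2\ell n}q^{\ell n^2}\frac{yq^n+1}{yq^n-1},\qquad
\theta_{\ell,r}(\tau,z):=\sum_{n\equiv r\bmod 2\ell}y^nq^{\frac{n^2}{4\ell}}.
\end{gather*}
In particular, the poles of $z\mapsto\psi^{(\ell)}_g(\tau,z)$ lie in $\ZZ\tau+\frac12\ZZ$.

Negation on the Niemeier lattice defines a central involution of $G^{(\ell)}$, and we write $-g$ for its product with $g$. Umbral moonshine pairs $g$ with $-g$, in the sense that $H^{(\ell)}_{-g,r}=(-1)^{r+1}H^{(\ell)}_{g,r}$ (see \cite{UM}, and also \S\ref{sec:ujf}). Since $\chi^{(\ell)}_{-g}=-\chi^{(\ell)}_g$ and $\bar\chi^{(\ell)}_{-g}=\bar\chi^{(\ell)}_g$, this says that
\begin{gather}\label{eqn:pair}
\psi^{(\ell)}_{-g}(\tau,z)=-\psi^{(\ell)}_g(\tau,z+\tfrac12).
\end{gather}
The $\psi^{(\ell)}_g$ that we need are specified by (\ref{eqn:pair}) and the formulas in \S\ref{sec:ujf}.

To read those formulas we use the identities $\vartheta(z+1)=-\vartheta(z)$ and $\pm\theta_2(\tau,z)=\eta(\tau)\vartheta(z\pm\frac12)$, which are immediate from the definitions, and the classical multiplication formula.

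\begin{lemma}\label{lem:mult}
Let $n$ be a positive integer, and let $j$ run from $-\frac{n-1}2$ to $\frac{n-1}2$ in steps of $1$. Write $\theta_*$ for $\theta_1$ if $n$ is odd, and for $\theta_2$ if $n$ is even. Then
\begin{gather*}
\frac{\theta_*(n\tau,nz)}{\eta(n\tau)}=(-1)^{\lfloor\frac n2\rfloor}\prod_j\vartheta(z+\tfrac jn).
\end{gather*}
\end{lemma}

\begin{proof}
The $j$ sum to zero, and $\prod_j(1-\ex(\pm\frac jn)X)=1+(-X)^n$. So by (\ref{eqn:vartheta}),
\begin{gather*}
\prod_j\vartheta(z+\tfrac jn)=(-i)^nq^{\frac n{12}}y^{\frac n2}
\prod_{m>0}\big(1+(-1)^ny^{-n}q^{n(m-1)}\big)\big(1+(-1)^ny^nq^{nm}\big),
\end{gather*}
which is the required identity.
\end{proof}

For the main theorem we only need $n=2$ and $n=3$, in the form
\begin{gather}\label{eqn:23}
\frac{\eta(2\tau)}{\theta_2(2\tau,2z)}=\frac{-1}{\vartheta(z+\frac14)\vartheta(z-\frac14)},\qquad
\frac{\eta(3\tau)}{\theta_1(3\tau,3z)}=\frac{-1}{\vartheta(z)\vartheta(z+\frac13)\vartheta(z-\frac13)}.
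\end{gather}

%------------------------------------------------------------------
\section{Moonshine Modules}\label{sec:moon}
%------------------------------------------------------------------

\subsection{Lambencies Seven and Thirteen}\label{sec:moon:713}

Let $V=V_1\oplus V_2$ be a sum of two lines, let $E$ be a further line, and set
\begin{gather*}
W:=A(E)\otimes A(\Lambda^2V)\otimes B(V),\qquad
W_\tw:=A(E)_\tw\otimes A(\Lambda^2V)_\tw\otimes B(V)_\tw.
\end{gather*}
We let $\GL(V)$ act trivially on $E$, so that it acts on $W$ and $W_\tw$. Set $k=1$ for $\ell=7$ and $k=3$ for $\ell=13$. We bigrade $W_\tw$ by the tensor product $L(0)$ and by
\begin{gather*}
J(0):=(k+3)J_{\Lambda^2V}(0)+J_{V_1}(0)+kJ_{V_2}(0).
\end{gather*}

Both umbral groups embed in $\GL(V)$. The cyclic group $G^{(13)}$ is generated by the scalar $i$. For $G^{(7)}\simeq\SL_2(3)$ we start with the binary tetrahedral group $Q_8\rtimes\langle t\rangle<\SL(V)$, where $t$ has order $3$, and set
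\begin{gather*}
G^{(7)}:=Q_8\rtimes\langle\rho\rangle,\qquad \rho:=\ex(-\tfrac13)t.
\end{gather*}
Then $\rho$ has eigenvalues $1$ and $\ex(\frac13)$. Both groups preserve the bigrading, since $G^{(13)}$ consists of scalars, and $J(0)$ does not depend on the splitting of $V$ when $k=1$. In both groups the central involution is $-I$. The trace function of $g\in G^{(\ell)}$ is the formal series
\begin{gather}\label{eqn:trace}
\widetilde\psi^{(\ell)}_g:=-\tr\big((g+g^{-1})J_E(0)(-1)^Fy^{J(0)}q^{L(0)}\,\big|\,W_\tw\big).
\end{gather}

These are the constructions of \S\S4.1--4.2 of \cite{DO}, where $E$ and $\Lambda^2V$ are called $\mathfrak e^+$ and $\mathfrak a^+$. At $\ell=7$ the space $V$ is called $\mathfrak b^+$, and if we take $\rho\in3A$ then $\Lambda^2V$ and $V$ afford the characters $\chi_2$ and $\chi_6$ prescribed there. At $\ell=13$ the lines $V_1$ and $V_2$ are called $\mathfrak b^+$ and ${\mathfrak b'}^+$, and the action is corrected as in Remark \ref{rem:13}.

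\begin{theorem}\label{thm:main}
Let $\ell\in\{7,13\}$ and $g\in G^{(\ell)}$. Then expanding $\psi^{(\ell)}_g$ in the domain $0<-\Im(z)<\Im(\tau)$ yields the series $\widetilde\psi^{(\ell)}_g$.
\end{theorem}

\begin{proof}
We may assume that $g$ acts on $V_1$ and $V_2$ by scalars $\ex(a)$ and $\ex(b)$, after changing the splitting if $k=1$. It then acts on $\Lambda^2V$ by $\ex(a+b)$. Multiply together (\ref{eqn:eta}) for $E$, (\ref{eqn:cliff}) for $\Lambda^2V$, and (\ref{eqn:weyl}) for $V_1$ and $V_2$. The phases $\ex(-\frac{a+b}2)$, $\ex(\frac a2)$ and $\ex(\frac b2)$ cancel, as do the factors $q^{\pm\frac1{24}}$. Adding the contribution of $g^{-1}$ we find that
\begin{gather}\label{eqn:master}
\widetilde\psi^{(\ell)}_g=i\eta(\tau)^2\sum_\pm
\frac{\vartheta((k+3)z\pm(a+b))}{\vartheta(z\pm a)\,\vartheta(kz\pm b)}
\end{gather}
for $0<-k\,\Im(z)<\Im(\tau)$. It suffices to show that the right-hand side is $\psi^{(\ell)}_g$. Indeed, $\psi^{(\ell)}_g$ has no poles in the larger domain $0<-\Im(z)<\Im(\tau)$, so its Laurent expansions in $q$ and $y$ on the two domains agree.

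The ground state of $W_\tw$ has $J(0)=1$. The modes of $B(V)$ shift $J(0)$ by odd integers, and the other modes shift it by even integers. So $-I\in\GL(V)$ acts as $-(-1)^{J(0)}$, and the trace functions obey the rule (\ref{eqn:pair}). We may therefore assume that $g$ has order $1$, $3$ or $4$.

For the identity, (\ref{eqn:master}) is (\ref{eqn:1A}) as it stands. In $G^{(7)}$ the elements of order $4$ lie in $Q_8$, and those of order $3$ are conjugate to $\rho^{\pm1}$. So up to an overall sign, $(a,b)$ may be taken to be $(\frac14,-\frac14)$ and $(0,\frac13)$ for these, and $(\frac14,\frac14)$ for the elements of order $4$ in $G^{(13)}$. Substituting (\ref{eqn:23}) into (\ref{eqn:74A})--(\ref{eqn:134}) gives
\begin{align*}
\psi^{(7)}_{4A}&=2i\eta(\tau)^2\frac{\vartheta(4z)}{\vartheta(z+\frac14)\vartheta(z-\frac14)},\\
\psi^{(7)}_{3AB}&=i\eta(\tau)^2\sum_\pm\frac{\vartheta(4z\pm\frac13)}{\vartheta(z)\vartheta(z\pm\frac13)},\\
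\psi^{(13)}_{4AB}&=i\eta(\tau)^2\sum_\pm\frac{\vartheta(6z\mp\frac12)}{\vartheta(z\mp\frac14)\vartheta(3z\mp\frac14)},
\end{align*}
where the last line uses $\mp\theta_2(\tau,6z)=\eta(\tau)\vartheta(6z\mp\frac12)$. These are the values of (\ref{eqn:master}) at the three pairs $(a,b)$.
\end{proof}

\begin{remark}\label{rem:13}
As printed in \cite{DO}, a generator of $G^{(13)}$ acts on $(\mathfrak a^+,\mathfrak b^+,{\mathfrak b'}^+)$ by $(-1,i,-i)$. Our action is by $(-1,i,i)$. For the printed action the coefficient of $q^0$ in (\ref{eqn:trace}) would be
\begin{gather*}
-y\sum_\pm\frac{1+y^{-6}}{(1\pm iy^{-1})(1\mp iy^{-3})}=-2y\,\frac{1+y^{-4}}{1+y^{-2}}.
\end{gather*}
This has poles at $y=\pm i$, whereas the coefficient of $q^0$ in $\psi^{(13)}_{4AB}$ is $-2(y-y^{-1})$. So the printed action has to be changed.
\end{remark}

\subsection{Lambencies Four and Five}\label{sec:moon:45}

The same argument gives the partial results of \cite{DO}. In the definition of $W$ we now let $V$ be larger, and replace $\Lambda^2V$ by a representation $U$ with $\dim U=\dim V-1$ and $\det U=\det V$.

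For $\ell=4$ let $G\simeq\SL_2(7)$ be the maximal subgroup of $G^{(4)}$ considered in \cite{DO}. Let $U$ and $V$ be its irreducible representations of dimensions $3$ and $4$ on which the class $7A$ has traces $\frac12(-1+\sqrt{-7})$ and $\frac12(1+\sqrt{-7})$, respectively. Set $J(0):=2J_U(0)+J_V(0)$.

For $\ell=5$ let $G\simeq S_3\times\langle h\rangle$ be a maximal subgroup of $G^{(5)}$ of order $24$, where $h$ is in the class $4A$ and the transpositions are in $2B$. Let $U=U_1\oplus U_2$ be a sum of two lines, on which $S_3$ acts trivially and $h$ acts by $-1$ and $i$, respectively. Let $V$ be the sum of the sign representation and the $2$-dimensional irreducible representation of $S_3$, with $h$ acting by $i$ and $-i$, respectively. Set $J(0):=2J_{U_1}(0)+3J_{U_2}(0)+J_V(0)$.

In both cases we define $\widetilde\psi^{(\ell)}_g$ for $g\in G$ by (\ref{eqn:trace}). Table \ref{tab:45} records the eigenvalues $\ex(a_s)$ of $g$ on $U$ and $\ex(b_s)$ on $V$, up to replacing $g$ with $\pm g^{\pm1}$. The exponents are chosen so that $\sum a_s=\sum b_s$, and the classes are named as in $G^{(\ell)}$.

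\begin{table}[ht]
\centering
\caption{Exponents for $\ell=4$ (left) and $\ell=5$ (right)}\label{tab:45}
\smallskip
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|cc}\toprule
$[g]$&$(a_s)$&$(b_s)$\\\midrule
1A&$0,0,0$&$0,0,0,0$\\
4A&$0,\frac12,-\frac12$&$\frac14,\frac14,-\frac14,-\frac14$\\
3A&$0,\frac13,-\frac13$&$0,0,\frac13,-\frac13$\\
8A&$0,\frac14,-\frac14$&$\frac18,\frac38,-\frac18,-\frac38$\\
7AB&$\frac17,\frac27,\frac47$&$0,\frac17,\frac27,\frac47$\\\bottomrule
\end{tabular}
\qquad
\begin{tabular}{c|cc}\toprule
$[g]$&$(a_s)$&$(b_s)$\\\midrule
1A&$0,0$&$0,0,0$\\
2B&$0,0$&$0,\frac12,-\frac12$\\
3A&$0,0$&$0,\frac13,-\frac13$\\
4AB&$-\frac12,\frac14$&$\frac14,-\frac14,-\frac14$\\
12AB&$\frac12,\frac14$&$\frac1{12},\frac14,\frac5{12}$\\\bottomrule
\end{tabular}
\end{table}

\begin{proposition}
The conclusion of Theorem \ref{thm:main} also holds for $\ell\in\{4,5\}$ and $g\in G$.
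\end{proposition}

\begin{proof}
Set $(c_s)=(2,2,2)$ for $\ell=4$ and $(c_s)=(2,3)$ for $\ell=5$. Since $\sum a_s=\sum b_s$, the phases in (\ref{eqn:cliff}) and (\ref{eqn:weyl}) cancel as before, and for $0<-\Im(z)<\Im(\tau)$ we have
\begin{gather}\label{eqn:master45}
\widetilde\psi^{(\ell)}_g=i\eta(\tau)^2\sum_\pm\frac{\prod_s\vartheta(c_sz\pm a_s)}{\prod_s\vartheta(z\pm b_s)}.
\end{gather}
The central involution again acts as $-(-1)^{J(0)}$, so by (\ref{eqn:pair}) only the classes in Table \ref{tab:45} remain. In (\ref{eqn:4}) and (\ref{eqn:5}), apply Lemma \ref{lem:mult} to each theta function whose first argument is $n\tau$ with $n>1$, and replace $\pm\theta_2(\tau,w)$ with $\eta(\tau)\vartheta(w\pm\frac12)$. For $7AB$ use also $\vartheta(z+\frac37)\vartheta(z-\frac37)=\vartheta(z+\frac47)\vartheta(z-\frac47)$. Cancelling common factors leaves (\ref{eqn:master45}), with the exponents shown in the table.
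\end{proof}

\appendix

%------------------------------------------------------------------
\section{Umbral Jacobi Forms}\label{sec:ujf}
%------------------------------------------------------------------

The formulas below come from \S B of \cite{DGO}, and we quote them as they are recorded in \S B of \cite{DO}. The numeral in the name of a class is the order of its elements. We use $\eta(\tau):=q^{\frac1{24}}\prod_{n>0}(1-q^n)$ and
\begin{align*}
\theta_1(\tau,z)&:=-iq^{\frac18}y^{\frac12}\prod_{n>0}(1-y^{-1}q^{n-1})(1-yq^n)(1-q^n),\\
\theta_2(\tau,z)&:=q^{\frac18}y^{\frac12}\prod_{n>0}(1+y^{-1}q^{n-1})(1+yq^n)(1-q^n).
\end{align*}
For $\ell\in\{7,13\}$, with $k$ as in \S\ref{sec:moon:713}, we have
\begin{align}
\psi^{(\ell)}_{1A}&=2i\frac{\eta(\tau)^3\theta_1(\tau,(k+3)z)}{\theta_1(\tau,z)\theta_1(\tau,kz)},\label{eqn:1A}\\
\psi^{(7)}_{4A}&=-2i\frac{\eta(\tau)\eta(2\tau)\theta_1(\tau,4z)}{\theta_2(2\tau,2z)},\label{eqn:74A}\\
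\psi^{(7)}_{3AB}&=-i\frac{\eta(3\tau)}{\theta_1(3\tau,3z)}
\sum_\pm\theta_1(\tau,4z\pm\tfrac13)\theta_1(\tau,z\mp\tfrac13),\label{eqn:73}\\
\psi^{(13)}_{4AB}&=-i\frac{\eta(2\tau)^2\theta_2(\tau,6z)}{\eta(\tau)\theta_2(2\tau,2z)\theta_2(2\tau,6z)}
\sum_\pm\pm\theta_1(\tau,z\pm\tfrac14)\theta_1(\tau,3z\pm\tfrac14).\label{eqn:134}
\end{align}
For $\ell=4$ we have
\begin{gather}\label{eqn:4}
\begin{split}
\psi^{(4)}_{1A}&=2i\frac{\eta(\tau)^3\theta_1(\tau,2z)^3}{\theta_1(\tau,z)^4},\\
\psi^{(4)}_{4A}&=-2i\frac{\eta(2\tau)^2\theta_1(\tau,2z)\theta_2(\tau,2z)^2}{\eta(\tau)\theta_2(2\tau,2z)^2},\\
\psi^{(4)}_{3A}&=2i\frac{\eta(\tau)^3\theta_1(3\tau,6z)}{\theta_1(\tau,z)\theta_1(3\tau,3z)},\\
\psi^{(4)}_{8A}&=-2i\frac{\eta(\tau)\eta(4\tau)\theta_1(\tau,2z)\theta_2(2\tau,4z)}{\eta(2\tau)\theta_2(4\tau,4z)},\\
\psi^{(4)}_{7AB}&=-i\frac{\eta(7\tau)}{\eta(\tau)^4\theta_1(7\tau,7z)}
\sum_\pm\prod_{j=1,2,4}\theta_1(\tau,2z\pm\tfrac j7)\theta_1(\tau,z\mp\tfrac j7),
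\end{split}
\end{gather}
and for $\ell=5$ we have
\begin{gather}\label{eqn:5}
\begin{split}
\psi^{(5)}_{1A}&=2i\frac{\eta(\tau)^3\theta_1(\tau,2z)\theta_1(\tau,3z)}{\theta_1(\tau,z)^3},\\
\psi^{(5)}_{2B}&=-2i\frac{\eta(\tau)^3\theta_1(\tau,2z)\theta_1(\tau,3z)}{\theta_1(\tau,z)\theta_2(\tau,z)^2},\\
\psi^{(5)}_{3A}&=-2i\frac{\eta(3\tau)\theta_1(\tau,2z)\theta_1(\tau,3z)}{\theta_1(3\tau,3z)},\\
\psi^{(5)}_{4AB}&=-i\frac{\eta(2\tau)^2\theta_2(\tau,2z)}{\eta(\tau)\theta_2(2\tau,2z)^2}
\sum_\pm\pm\theta_1(\tau,z\pm\tfrac14)\theta_1(\tau,3z\pm\tfrac14),\\
\psi^{(5)}_{12AB}&=i\frac{\eta(6\tau)\theta_2(\tau,2z)}{\eta(\tau)^3\theta_2(6\tau,6z)}
\sum_\pm\pm\theta_1(\tau,3z\mp\tfrac14)\prod_{j=1,3,5}\theta_1(\tau,z\pm\tfrac j{12}).
\end{split}
\end{gather}

The other entries in \S B of \cite{DO} are the images of these under (\ref{eqn:pair}), with one exception. The expression printed there for $\psi^{(7)}_{6A}$ has $i\sqrt3$ as its coefficient of $q^0y$. This is a misprint, because the polar term $-2q^{-\frac1{4\ell}}$ of $H^{(\ell)}_{g,1}$ forces that coefficient to be $-2$ for every $g$. The correct expression, by (\ref{eqn:pair}) and (\ref{eqn:73}), is
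\begin{gather*}
\psi^{(7)}_{6AB}=-i\frac{\eta(3\tau)}{\theta_2(3\tau,3z)}
\sum_\pm\pm\theta_1(\tau,4z\pm\tfrac13)\theta_1(\tau,z\pm\tfrac16).
\end{gather*}
There is no choice in this correction. By Theorem 1.1 of \cite{DGO}, each $H^{(\ell)}_{g,r}$ with $0<r<\ell$ is, apart from the polar term, the graded trace of $g$ on a $G^{(\ell)}$-module. The formulas for $1A$ and $2A$ satisfy (\ref{eqn:pair}), so the graded trace of the central involution is $(-1)^{r+1}$ times the graded dimension. It therefore acts as the scalar $(-1)^{r+1}$, which gives (\ref{eqn:pair}) for every $g$.

\end{document}
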